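\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ul}{\underline}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rad}{\mathrm{rad}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\quad$\Box$\par\medskip}

\begin{document}
\title[Projective BGG equations without normality]{Projective BGG
equations and algebraic sets without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
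\v Cap, Gover and Hammerl proved that normal solutions of projective
first BGG equations are polynomial in generalised homogeneous
coordinates. We remove the normality hypothesis. For any solution of
any of these equations, the radial part in each normal chart agrees
with that of a polynomial solution on the model, and finitely many
radial parts locally recover the solution. For the equations on
densities, of all orders, one chart suffices. In dimensions at least
three this happens for just one further equation. We deduce a sharp
bound on the dimension of every zero locus, with local finiteness of
its Hausdorff measure. We also show that zero loci are locally
algebraic, in all dimensions, exactly when the Young diagram of the
equation is a row or a column. For every other diagram the zero locus
can be the product of a linear space with any closed subset of $\R$.
\end{abstract}

\maketitle

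\section{Introduction}

An overdetermined geometric equation leaves its solutions little
freedom, and one expects this to show in the sets where they vanish.
On a flat model the solutions are often polynomials, so these sets are
algebraic. Here we ask how much of this survives on a curved
projective manifold $(M^n,p)$ that is only assumed smooth.

The equations concerned are the first BGG equations $D\tau=0$ of
\cite{CSS,CD}. There is one for each Young diagram
$\lambda=(r_1,\dots,r_n)$, and they include the Killing tensor,
Killing--Yano and metrisability equations. A single row $\lambda=(k)$
gives an equation on densities of weight $k$,
\begin{equation}\label{scales}
\nabla_{(a_1}\cdots\nabla_{a_{k+1})}\sigma+\mbox{lower order terms}=0 .
\end{equation}
A solution is called normal if it comes from a parallel tractor.
\v Cap, Gover and Hammerl attached to each point of $M$ a family of
normal charts and frames, and proved that in these a normal solution
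is given by the same polynomials as a solution on the model
$\mathbb{S}^n$ \cite[Theorem 2.10]{CGH}. Its zero locus is therefore
locally algebraic. They later extended the polynomiality to normal
solutions on all parabolic geometries \cite{CGHpoly}, and the
comparison with the model to holonomy reductions of Cartan geometries
\cite{CGHhol}.

Normality is a strong restriction. For instance, every metric solves
the metrisability equation of its projective class, but only Einstein
metrics give normal solutions \cite{CGM}. Flood and Gover \cite{FG}
raised the question of whether similar results hold for more general
solutions, and obtained stratifications for the metrisability equation
under rank assumptions. The other results that we know of without
normality also concern particular equations; see for example
\cite{Kob} for Killing fields, \cite{Der} for conformal fields and
\cite{Guo} for almost Grassmannian structures.

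Our main result, Theorem \ref{main}, applies to all solutions of all
projective first BGG equations. The {\em radial part} of $\tau$ in a
normal chart is obtained by inserting the radial direction into its
first symmetric group of indices. We show that this always agrees with
the radial part of a model solution. Moreover $\tau$ is recovered
linearly from its radial parts in finitely many charts. A density is
its own radial part, so the theorem of \cite{CGH} holds unchanged for
every solution of \eqref{scales}, for every $k$. Non-normal solutions
of these equations are plentiful, see Section \ref{dens}.

For the zero locus of a non-trivial solution we obtain, in Theorem
\ref{size}, rectifiability and locally finite $(n-c)$-dimensional
measure, where $c$ is the length of the shortest column of $\lambda$.
This dimension is attained on the model. For comparison, B\"ar's
theorem on general first order elliptic systems \cite{Baer} gives
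codimension two.

The examples of Section \ref{examples} show that these results are
sharp in two further senses. For $n\geq3$, the conclusion of
\cite[Theorem 2.10]{CGH} holds for all solutions if and only if
$\lambda$ is a row or $\lambda=(1^n)$, see Theorem \ref{class}. Its
consequence for zero loci holds for all rows and all columns (Theorem
\ref{tame}). For any other diagram it fails once $n$ is large enough,
and Cantor sets appear (Theorem \ref{wild}). If $\lambda$ has $\ell$
rows then $n\geq 2\ell-1$ suffices, so for diagrams with two rows the
answer is complete for $n\geq 3$. In the lower dimensions not covered
by Theorem \ref{wild} we do not decide, in general, whether zero loci
are locally algebraic.

The proofs rest on a conservation law along geodesics, Lemma
\ref{key}. The closest earlier work is that of Gover, Snell and
Taghavi-Chabert \cite{GST}. They characterise geodesics by a parallel
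2-tractor and use it to build first integrals from normal solutions.
They also find that normality is unnecessary in their examples, which
include the case $k=2$ of \eqref{scales}, and suggest that a general
strengthening may exist. Lemma \ref{key} identifies, for every
$\lambda$, a part of the prolonged solution that is conserved without
normality.

\section{Polynomial systems for arbitrary solutions}

We first fix notation, following \cite{BEG,CGH}. Throughout $n\geq2$,
affine connections are torsion-free, and $\lambda\neq0$. Since the
arguments are local we take $M$ to be oriented.

\subsection{Tractors and representations}\label{reps}
The tractor bundle $\cT$ fits into the exact sequence
$$
0\to\ce(-1)\stackrel{X}{\to}\cT\stackrel{Z}{\to}TM(-1)\to0 .
$$
A connection $\nabla\in p$, with Schouten tensor $P_{ab}$, splits
this sequence. The connections on $\cT$ and $\cT^*$ are then
\begin{equation}\label{conn}
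\begin{aligned}
\nabla_a(\nu^b,\rho)&=(\nabla_a\nu^b+\rho\delta^b_a,\
\nabla_a\rho-P_{ab}\nu^b),\\
\nabla_a(\mu_b\mid\sigma)&=(\nabla_a\mu_b+P_{ab}\sigma\mid
\nabla_a\sigma-\mu_a).
\end{aligned}
\end{equation}

Let $T$ be a vector space and $\mu=(\mu_1,\dots,\mu_\ell)$ a Young
diagram. We use the classical realisation of the irreducible
representation $S_\mu T^*$ by polynomials $F(u_1,\dots,u_\ell)$ in
vectors $u_i\in T$, cf.\ \cite[\S15.5]{FH}. These are homogeneous of
degree $\mu_i$ in $u_i$, and are unchanged when a multiple of $u_i$ is
added to $u_j$, for $i<j$. Their polarisations are the tensors used in
\cite{CGH}. Multiplication of polynomials is the Cartan product, which
adds diagrams and has no zero divisors.

For the action of $GL(c)$ on the first $c$ arguments, $F$ is a highest
weight vector of weight $(\mu_1,\dots,\mu_c)$. This has two
consequences.
\begin{itemize}
\item[(A)] $F(u+zv,v,u_3,\dots,u_\ell)$ has degree at most
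$\mu_1-\mu_2$ in $z$.
\item[(B)] If $\mu_1=\dots=\mu_c$, then recombining $u_1,\dots,u_c$ by
a matrix $g$ multiplies $F$ by $(\det g)^{\mu_1}$.
\end{itemize}

\subsection{First BGG operators}\label{bgg}
Put $\cV=S_\lambda\cT^*$ and $a=r_1-r_2$. The irreducible quotient of
$\cV$ is $\cB^0=S_{(r_2,\dots,r_n)}T^*M(|\lambda|)$, with projection
$\Pi(s)=s(X,\cdot,\dots,\cdot)$. A covector $\alpha$ defines the
nilpotent endomorphism $\hat\alpha(u)=\alpha(Zu)X$ of $\cT$. So it
acts on $\cV$, with image in $\ker\Pi$. Up to sign, the Kostant
codifferential on $\cV$-valued forms is
$$
\partial^*(\alpha\otimes F)=\alpha\cdot F,\qquad
\partial^*(\alpha\wedge\beta\otimes F)
=\beta\otimes\alpha\cdot F-\alpha\otimes\beta\cdot F .
$$
Below, $\im\partial^*\subset\ker\partial^*$ always denote subbundles
of $T^*M\otimes\cV$.

Each $\tau\in\Gamma\cB^0$ has a unique lift $L(\tau)\in\Gamma\cV$ with
$\partial^*\nabla L(\tau)=0$, and $D\tau$ is the class of
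$\nabla L(\tau)$ in $\cB^1=\ker\partial^*/\im\partial^*$
\cite{CSS,CD}. Thus $\tau$ is a solution when $\nabla L(\tau)$ lies in
$\im\partial^*$, and it is {\em normal} when $\nabla L(\tau)=0$. By
Kostant's theorem \cite{Kos} (see also \cite{BCEG}), $\cB^1$ is
irreducible, $D$ has order $a+1$, and
\begin{equation}\label{kostant}
\ker\partial^*\subset\im\partial^*+T^*M\otimes\cV^a ,
\end{equation}
where $\cV^a$ is spanned by the elements
$\alpha_1\cdots\alpha_a\cdot F$. If $a=0$ then, for any $\nabla\in p$,
the equation $D\tau=0$ reads
\begin{equation}\label{first}
(\nabla_\xi\tau)(\xi,\cdot,\dots,\cdot)=0\qquad
\mbox{for all }\xi\in TM .
\end{equation}
For a single column of length $c\geq 2$ this says that the
$(c-1)$-form $\tau$ is Killing--Yano, that is, $\nabla\tau$ is totally
skew.

\subsection{Solutions along geodesics}
Given a geodesic $\gamma$, let $\cS\subset\cT|_\gamma$ be the preimage
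under $Z$ of its tangent line. This has rank two, contains the line of
$X$, and is parallel by \eqref{conn}. It is the plane of the 2-tractor
in \cite[Theorem 1.1]{GST}.

\begin{lemma}\label{key}
At a point of $\gamma$, let $\xi$ be tangent to $\gamma$ and let
$u_1,\dots,u_n$ be tractors with $u_1,u_2\in\cS$. Then
$$
\varphi(\xi)(u_1,\dots,u_n)=0\qquad
\mbox{for all }\varphi\in\im\partial^* .
$$
Hence if $D\tau=0$, and the $u_i$ are extended to be parallel along
$\gamma$, then the function $L(\tau)(u_1,\dots,u_n)$ is constant.
\end{lemma}
\begin{pf}
For $\varphi=\partial^*(\alpha\wedge\beta\otimes F)$ we have
$\varphi(\xi)=\omega\cdot F$, where
$\omega=\beta(\xi)\alpha-\alpha(\xi)\beta$. As $\omega(\xi)=0$, the
endomorphism $\hat\omega$ vanishes on $\cS$. It also takes values in
$\cS$. By continuity we may assume that $u_1,u_2$ span $\cS$. Then
$\exp(\epsilon\hat\omega)$ fixes $u_1$ and $u_2$, and changes each
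later $u_i$ by a combination of these two. So it does not change
$F(u_1,\dots,u_n)$. Differentiating in $\epsilon$ gives the first
claim. The second is the case $\varphi=\nabla L(\tau)$.
\end{pf}

To construct examples we need a converse. Choose a parallel frame
$u,v$ of $\cS$, with $u$ in the line of $X$ at a point $q$ of
$\gamma$. Near $q$ this line is spanned by $u+tv$ for a unique
function $t$, and by \eqref{conn} $t$ is a parameter on $\gamma$. For
any $\tau\in\Gamma\cB^0$, and tractors $w=(w_3,\dots,w_n)$ parallel
along $\gamma$, set
\begin{equation}\label{h}
h(t)=s_{\gamma(t)}(u+tv,v,w),
\end{equation}
where $s$ is any lift of $\tau$ to $\cV$. Another frame satisfies
$\tilde u+\tilde t\tilde v=\kappa\,(u+tv)$, with $\kappa$ and
$\kappa t$ affine in $\tilde t$. Then $\tilde v$ is a constant
multiple of $\kappa^{-1}v$ modulo $u+tv$, so $\tilde h$ is a constant
multiple of $\kappa^ah$. The condition in the next statement is
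therefore independent of the frame.

\begin{proposition}\label{ode}
A section $\tau$ solves $D\tau=0$ if and only if all the functions
\eqref{h} are polynomials in $t$ of degree at most $a$. In particular,
the Cartan product of solutions for diagrams $\lambda$ and $\lambda'$
is a solution for $\lambda+\lambda'$.
\end{proposition}
\begin{pf}
For $F\in\cV_{\gamma(t)}$ put $b_F(z)=F(u+zv,v,w)$. This has degree at
most $a$, by (A). Let $\alpha$ be a covector at $\gamma(t)$, write
$\hat\alpha v=e\,(u+tv)$, and put $\delta=z-t$ and
$\kappa=1+\epsilon e\delta$. Applying $\exp(\epsilon\hat\alpha)$ to
the arguments of $F$ turns $b_F(z)$ into
$\kappa^ab_F(t+\delta/\kappa)$. Hence
$$
b_{\alpha\cdot F}=-e\,(a\delta\, b_F-\delta^2b_F') ,
$$
so acting by $\alpha$ raises the order of vanishing at $z=t$. For
$F\in\cV^a$ it follows that $b_F$ is a constant multiple of $(z-t)^a$.

Now take $s=L(\tau)$ and $b(t,z)=s_{\gamma(t)}(u+zv,v,w)$. From
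\eqref{kostant} and Lemma \ref{key} we get
$$
\partial_tb(t,z)=g(t)(z-t)^a ,
$$
where $g(t)$ is a linear functional of the value of $D\tau$ at
$\gamma(t)$. Since $h(t)=b(t,t)$, induction gives
$h^{(i)}(t)=(\partial_z^ib)(t,t)$ for $i\leq a$, and then
$h^{(a+1)}=a!\,g$. This proves that the condition is necessary.

For sufficiency, consider the functionals $g(0)$ on $\cB^1_q$, for all
choices of $\gamma,u,v,w$. Their common kernel is invariant under the
structure group. It is a proper subspace, because $h^{(a+1)}(0)\neq0$
for suitable sections $\tau$. By irreducibility it is zero. Finally,
the function \eqref{h} of a Cartan product is the product of those of
the factors.
\end{pf}

\noindent{\bf Remark:} The Proposition is a geometric counterpart of
the fact that the standard invariant operators have universal formulae
depending only on their order \cite{CSS3,CDS}. The proof given here
works directly with the operator of Section \ref{bgg}.

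\subsection{Generalised homogeneous coordinates and radial parts}
We recall the construction of \cite[Sections 2.5, 2.6]{CGH}. Choose a
unit volume frame $e_0,\dots,e_n$ of $\cT_q$ with $e_0$ in the
direction of $X$, and use it to identify $\cT_q$ with $\R^{n+1}$.
Parallel transport along the geodesics from $q$ extends it to the {\em
normal frame} $f_0,\dots,f_n$. The components $X^A$ of $X$ in this
frame are the generalised homogeneous coordinates. The functions
$x^i=X^i/X^0$ form the {\em normal chart}, in which the geodesics
through $q$ are the lines through the origin. We take its image to be
star-shaped, and trivialise densities by $X^0$. Thus $X=f_0+x^if_i$.

Write $x=x^ie_i$, and let $\ul s(x)\in S_\lambda(\R^{n+1})^*$ express
$s\in\Gamma\cV$ in the normal frame. The components of $\tau=\Pi(s)$,
and those of the model solution determined by
$I\in S_\lambda(\R^{n+1})^*$, are
$$
\ul\tau(x)=\ul s(x)(e_0+x,\cdot,\dots,\cdot)\qquad\mbox{and}\qquad
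\tau_I(x)=I(e_0+x,\cdot,\dots,\cdot).
$$
In this notation, \cite[Theorem 2.10]{CGH} states that a normal
solution satisfies $\ul\tau=\tau_I$, where $I=L(\tau)(q)$.

\medskip
\noindent{\bf Definition:} The {\em radial part} of $\tau$ in the
normal chart is
$$
\tau^{\rad}(x)=\ul\tau(x)(e_0,\cdot,\dots,\cdot)\in
S_{(r_3,\dots,r_n)}(\R^{n+1})^* .
$$

Along the geodesic $t\mapsto tx$ the parallel bundle $\cS$ contains
$f_0+tx^if_i$, so it is spanned by $f_0$ and $x^if_i$. Away from $q$,
therefore, $Zf_0$ spans the tangent line of the radial geodesic. This
explains the name.

We shall also move the centre. Normal charts depend smoothly on the
initial frame, which gives the following.
\begin{itemize}
\item[(C)] If $\gamma$ is a geodesic through $q_0$, then every point
of $\gamma$ close enough to $q_0$ is the centre of a normal chart that
contains $q_0$, and in which $\gamma$ is radial.
\end{itemize}

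\subsection{The fundamental theorem for arbitrary solutions}

\begin{theorem}\label{main}
Let $\tau$ be any solution of the first BGG equation with diagram
$\lambda$ on $(M^n,p)$.
\begin{enumerate}
\item In every normal chart, with centre $q$ say, we have
$$
\tau^{\rad}(x)=I(e_0+x,e_0,\cdot,\dots,\cdot),\qquad I=L(\tau)(q).
$$
This is the radial part of the model solution $\tau_I$, and is
polynomial of degree at most $r_1$.
\item If $\lambda=(k)$ then
$\tau=I_{A_1\cdots A_k}X^{A_1}\cdots X^{A_k}$ in every normal chart.
\item Let $N=\binom{n+r_2-1}{r_2}$. Each point has a neighbourhood $U$
that lies in $N$ normal charts $x_1,\dots,x_N$, with centres
$q_1,\dots,q_N$, such that
$$
\tau|_U=\sum_{\nu=1}^N
A_\nu\big(I_\nu(e_0+x_\nu,e_0,\cdot,\dots,\cdot)\big),
\qquad I_\nu=L(\tau)(q_\nu).
$$
Here the $A_\nu$ are smooth vector bundle maps. These maps, the charts
and $U$ are independent of $\tau$.
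\end{enumerate}
\end{theorem}
\begin{pf}
Fix $x\neq0$ and consider the geodesic $t\mapsto tx$, $0\leq t\leq1$.
Apply Lemma \ref{key} to $u_1=f_0+x^if_i$, with $x$ held fixed, to
$u_2=f_0$, and to any $u_3,\dots,u_n$ with constant components. At
$t=1$ we have $u_1=X$, so the conserved quantity is
$\tau^{\rad}(x)(u_3,\dots,u_n)$. At $t=0$ it is
$I(e_0+x,e_0,u_3,\dots,u_n)$. This proves (1), and (2) is the case
$r_2=0$.

For (3), let $q_0$ be the given point. Choose non-zero
$\xi_1,\dots,\xi_N\in T_{q_0}M$ such that no non-zero homogeneous
polynomial of degree $r_2$ vanishes on all of them. By (C), choose
normal charts centred at points $q_\nu\neq q_0$ on the geodesics
tangent to the $\xi_\nu$. Taking the $N$ radial parts defines, near
$q_0$, a smooth bundle map from $\cB^0$ to a trivial bundle. An
element $F$ of its kernel at $q_0$ satisfies $F(\xi_\nu,w)=0$ for all
$\nu$ and $w$, and so $F=0$. Thus the map is injective near $q_0$, and
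has a smooth left inverse $(A_1,\dots,A_N)$ there. Now apply (1).
\end{pf}

In contrast to the normal case, we make no assertion that the
$SL(n+1,\R)$-orbit of $I$ is independent of the centre. The charts do
not depend on the solution, so part (2) gives the following.

\begin{corollary}\label{alg}
Any set defined by finitely many sign conditions on solutions of the
equations \eqref{scales}, of any orders, agrees in each normal chart
with the corresponding semialgebraic set of the model. In particular,
common zero loci of such solutions are locally algebraic.
\end{corollary}

\begin{corollary}\label{order}
On a connected manifold, a solution $\tau\not\equiv0$ vanishes to
order at most $r_1$ at each point.
\end{corollary}
\begin{pf}
If the $r_1$-jet of $\tau$ vanishes at a point, then the polynomials
in (3) are all zero, and $\tau$ vanishes nearby. So such points form
an open and closed set.
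\end{pf}

\subsection{The zero locus of a solution}
We write $\cZ(\tau)$ for the zero locus, and begin with the cases in
which it is that of the model.

\begin{theorem}\label{tame}
Let $\lambda$ be a single row or a single column, and let $\tau$ be a
solution vanishing at $q$. Put $I=L(\tau)(q)$. In a normal chart
centred at $q$, the sets $\cZ(\tau)$ and $\cZ(\tau_I)$ agree near the
origin.
\end{theorem}
\begin{pf}
Rows are covered by Theorem \ref{main}. For a column of length at
least two we adapt the familiar argument for Killing fields. Fix a
scale $\nabla\in p$. The tensor $\nabla_a\nabla_b\tau_{c\cdots}$ is
skew in $b,c$, and a tensor that is skew in $b,c$ and symmetric in
$a,b$ is zero. So $\nabla\nabla\tau$ is determined linearly by its
part skew in $a,b$, which is curvature acting on $\tau$. In a parallel
frame along $t\mapsto\exp_q(t\xi)$ we therefore have
$\tau''=K(t,\xi)\tau$, with $K$ smooth and $K(t,0)=0$. Since
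$\tau(q)=0$, this gives
$$
\tau(\exp_q\xi)=S(\xi)\,(\nabla_\xi\tau)(q),
$$
where $S$ is smooth and $S(0)$ is the identity. Near $q$ the zero
locus is thus swept out by the geodesics from $q$ with
$\nabla_\xi\tau=0$.

For $s=L(\tau)$ we have $\Pi(\nabla_\xi s)=0$, because
$\nabla s\in\im\partial^*$. Differentiating
$\ul\tau(x)=\iota_{e_0+x}\ul s(x)$ at the origin then shows that
$\nabla_\xi\tau=\iota_\xi I$ there. Also $\iota_{e_0}I=0$, so
$\cZ(\tau_I)=\{x:\iota_xI=0\}$, as required.
\end{pf}

For general diagrams it is the dimension that is controlled by the
model. We need an algebraic observation.

\begin{lemma}\label{cone}
Let $0\neq F\in S_\mu T^*$, with $\mu_1=\dots=\mu_c>0$. Then the
algebraic cone $C(F)=\{v\in T:F(v,\cdot,\dots,\cdot)=0\}$ has
codimension at least $c$.
\end{lemma}
\begin{pf}
It suffices to treat the complexification. If the codimension were
smaller, every $c$-plane would have a basis $u_1,\dots,u_c$ with
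$u_1\in C(F)$. By (B), $F$ would vanish whenever its first $c$
arguments are independent, and hence identically.
\end{pf}

\begin{theorem}\label{size}
Let $M$ be connected, let $\tau\not\equiv0$ be a solution, and let $c$
be the length of the shortest column of $\lambda$. Then $\cZ(\tau)$
lies in a countable union of submanifolds of dimension $n-c$, and has
locally finite Hausdorff measure $\cH^{n-c}$. For every $\lambda$ this
dimension is attained on the model.
\end{theorem}
\begin{pf}
We use the area formula, and the fact that a real algebraic set of
dimension at most $d$ is a finite union of submanifolds and has
locally finite $\cH^d$ measure \cite[\S\S3.2, 3.4]{Fed}. By Corollary
\ref{order}, some polynomial in Theorem \ref{main}(3) is non-zero. It
vanishes on $\cZ(\tau)\cap U$, and this settles the case $c=1$. So
assume $c\geq2$, whence $a=0$, and put $d=n-c$.

First we divide the zeros by their order, as is usual for nodal sets.
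Let $q_0$ be a zero of order $e$, and let $\theta$ be the leading
Taylor term of $\tau$ in coordinates centred at $q_0$. The lowest
order terms of \eqref{first} show that
$\theta(y+t\xi)(\xi,\cdot,\dots,\cdot)$ is independent of $t$. Let
$W=\{\eta:\partial_\eta\theta=0\}$. Then $\theta$ vanishes on $W$.
Choose $y$ with $\theta(y)\neq0$. For $\eta\in W$ we have
$$
\theta(y)(y-\eta,\cdot,\dots,\cdot)
=\theta(\eta)(y-\eta,\cdot,\dots,\cdot)=0 .
$$
So the closed cone $C(\theta(y))$ contains $W\oplus\R y$. The first
$c-1$ rows of $(r_2,\dots,r_n)$ are equal, and Lemma \ref{cone} gives
$\dim W\leq d$. The partial derivatives of order $e-1$ of the
components of $\tau$ vanish at all zeros of order $e$. Their
differentials at $q_0$ have common kernel $W$, so $c$ of these are
independent. Near $q_0$, the zeros of order $e$ thus lie in a
submanifold of dimension $d$. This proves the first claim.

For the measure, choose a basis $\xi_1,\dots,\xi_n$ of $T_{q_0}M$ with
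$\theta(\xi_\nu)\neq0$. By (C), choose normal charts centred at nearby
points $q_\nu\neq q_0$ on the geodesics tangent to the $\xi_\nu$. Then
$\tau(q_\nu)\neq0$. Near $q_0$, the radial projections $\pi_\nu=[x_\nu]$
are submersions to $\mathbb{RP}^{n-1}$. Theorem \ref{main}(1) and (B)
show that, in the chart centred at $q_\nu$,
$$
\tau^{\rad}(x)=(-1)^{r_1}\tau(q_\nu)(x,\cdot,\dots,\cdot).
$$
So $\pi_\nu$ maps $\cZ(\tau)$ into the projectivisation $Y_\nu$ of
$C(\tau(q_\nu))$. By Lemma \ref{cone} this is a compact algebraic set
of dimension at most $d$.

Some component of $\tau$ has non-zero $e$th derivative at $q_0$ along
the fibre of $\pi_\nu$. By Rolle's theorem in a flow box, there is a
compact neighbourhood $U$ of $q_0$ in which each fibre of each
$\pi_\nu$ contains at most $e$ zeros. We may assume that the $n$ lines
$\ker d\pi_\nu$ are independent throughout $U$. No tangent $d$-plane
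contains them all, so the sum of the Jacobians of the $\pi_\nu$ on
such planes is bounded below by some $\epsilon>0$. The area formula
applies by the first claim, and gives
$$
\epsilon\,\cH^d(\cZ(\tau)\cap U)\leq e\sum_\nu\cH^d(Y_\nu)<\infty .
$$

Finally, on the model let $I$ be the product of
$e^1\wedge\dots\wedge e^c$ with a factor
$e^0\wedge\dots\wedge e^{j-1}$ for each further column, of length $j$
say. Then $\cZ(\tau_I)=\{x^1=\dots=x^c=0\}$.
\end{pf}

\section{Examples}\label{examples}

\subsection{Preliminary observations}\label{prelim}
From now on $n\geq3$ and $m=n-1$. Suppose that $\nabla\in p$ is
Ricci-flat and preserves a volume form, which we use to trivialise
densities. By \eqref{conn}, a parallel vector field $\nu$ along a
geodesic $\gamma$ gives a parallel tractor $(\nu,0)$, and
$\nabla_{\gamma'}X=(\gamma',0)$. So the functions \eqref{h} may be
taken to be $\tau(\gamma',w)$, with $t$ an affine parameter and the
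$w_i$ parallel vector fields. Likewise, an exponential chart with its
radially parallel frame is a normal chart with its normal frame.

Take coordinates $(t,y_1,\dots,y_m)$ on $\R^n$. Given functions
$\rho_l(t)$, define $\nabla$ by
\begin{equation}\label{family}
\nabla dt=0,\qquad \nabla dy_l=\rho_l(t)\,y_l\,dt\otimes dt .
\end{equation}
The geodesics on which $t$ is not constant are the solutions of
$y_l''=\rho_ly_l$. The coordinate volume form $\vol$ and the fields
$\partial_l=\partial/\partial y_l$ are parallel, and the Ricci tensor
is $-(\sum\rho_l)\,dt^2$.

For $2\leq c\leq n$ the form
$\omega_c=dt\wedge dy_1\wedge\dots\wedge dy_{c-2}$ is parallel, and so
is a solution for the column of length $c$. If $\sum\rho_l=0$, then
$\omega_1=1$ is a solution for $c=1$. By Proposition \ref{ode},
multiplying a solution by $\omega_c$ gives a solution whose diagram has
one more column. The zero locus is unchanged.

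Suppose that $\rho_l=\rho$ for all $l$ in a set $B$ of indices. Put
$$
\varepsilon_B=\bigwedge_{l\in B}dy_l,\qquad
\eta_B=dt\wedge\iota_Y\varepsilon_B,\qquad
\mbox{where } Y=\sum y_l\partial_l .
$$
From \eqref{family} we have
$\nabla_\xi\varepsilon_B=\rho\,dt(\xi)\,\eta_B$ and
$\nabla_\xi\eta_B=dt\wedge\iota_\xi\varepsilon_B$. Hence, if
$\beta''=\rho\beta$, the form
\begin{equation}\label{KY}
k_{B,\beta}=\beta\,\varepsilon_B-\beta'\eta_B
\end{equation}
satisfies $\nabla_\xi k_{B,\beta}=\beta'\iota_\xi(dt\wedge\varepsilon_B)$.
For $B\neq\emptyset$ it is thus a solution for the column of length
$|B|+1$. For $B=\emptyset$ we have $k_{B,\beta}=\beta$, and this is a
solution for $\lambda=(1)$ provided that $\beta$ is affine and
$\sum\rho_l=0$.

\subsection{Densities -- non-normal solutions}\label{dens}
We first show that Corollary \ref{alg} goes well beyond the normal
case.

\begin{proposition}
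There is a projective structure on $\R^n$ for which every proper real
algebraic subset is the zero locus of a non-normal solution of
\eqref{scales}, for some $k$.
\end{proposition}
\begin{pf}
As a variant of \eqref{family}, let $\nabla dy_2=y_1\,dt\otimes dt$
and let the other coordinate differentials be parallel. This
connection is Ricci-flat and preserves $\vol$. Along a geodesic $y_2$
is at most cubic in the affine parameter, and the other coordinates
are affine. By Proposition \ref{ode}, every polynomial $\sigma(t,y)$
solves \eqref{scales} for $k\geq3\deg\sigma$.

Suppose that $s=L(\sigma)$ is parallel, and view it as a symmetric
$k$-linear form. Then $d\sigma(\nu)=k\,s(X,\dots,X,(\nu,0))$, and $s$
is annihilated by the tractor curvature. The latter kills $X$ and acts
on $(\nu,0)$ by the curvature of $\nabla$, whose image contains
$\partial_2$. Hence $\partial_2\sigma=0$. It now suffices to take for
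$\sigma$ a polynomial defining the given set, multiplied by $1+y_2^2$.
\end{pf}

\subsection{The equations for which one chart suffices}

\begin{theorem}\label{class}
Let $n\geq3$.\\
$\bullet$ If $\lambda=(k)$ or $\lambda=(1^n)$, then every solution
satisfies $\ul\tau=\tau_I$ in every normal chart, where $I$ is the
value of $L(\tau)$ at the centre.\\
$\bullet$ For every other $\lambda$ there is a solution on a projective
$n$-manifold, and a normal chart, for which $\ul\tau$ is not
polynomial.
\end{theorem}
\begin{pf}
Rows are covered by Theorem \ref{main}. For $\lambda=(1^n)$ all
solutions are normal, as is well known. Indeed $\cV\cong\cT$, and
$\nabla s\in\im\partial^*$ forces $\nabla_as=\varphi_aX$. Write
$s=(\nu,\rho)$. Commuting derivatives gives
$W_{ab}{}^c{}_d\nu^d=\delta^c_a\varphi_b-\delta^c_b\varphi_a$. The Weyl
tensor $W$ is trace-free, so $\varphi=0$, and \cite{CGH} applies. The
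remaining diagrams fall into three cases.

{\em Some column has length $j$, with $2\leq j\leq n-1$.} In
\eqref{family} take $\rho_l=1$ on $B=\{1,\dots,j-1\}$, $\rho_m=1-j$,
and all other $\rho_l$ zero. This is Ricci-flat. Multiply $k_{B,e^t}$
by forms $\omega_c$ to reach the diagram $\lambda$. The axis $y=0$ is
a geodesic along which the coordinate frame is parallel, and there the
solution is $e^t$ times a non-zero constant tensor. So it is not
polynomial in the exponential chart at the origin.

{\em All columns have length $1$ or $n$, and both occur.} Near $t=0$
let $f>0$ solve $f^{m-1}f''=1$. As $m\geq2$, $f$ is not a polynomial.
Put
$$
\rho_1=(1-m)\frac{f''}{f},\quad g_1=\Big(1-\frac m2\Big)f',\qquad
\rho_l=\frac{f''}{f},\quad g_l=f'\quad(l\geq2),
$$
so that $\sum\rho_l=0$. Let $V=f\partial_t+\sum g_ly_l\partial_l$ and
$\tau=\iota_V\vol$. Along a geodesic parametrised by $t$ we have
$$
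\tau(\gamma',w)=\sum_l(g_ly_l-fy_l')\vol(\partial_l,\gamma',w),
$$
and the last factors are constant. Dropping the index $l$,
$$
(gy-fy')''=\big((g'-\rho f)'+\rho(g-f')\big)y+(2g'-\rho f-f'')y' .
$$
The second coefficient vanishes for all $l$, and the first for
$l\geq2$. For $l=1$ the first is
$\frac m2f^{1-m}(f^{m-1}f'')'=0$. So $\tau(\gamma',w)''=0$ on these
geodesics, and by continuity on all geodesics. By Proposition
\ref{ode}, $\tau$ is a solution for $(2,1^{n-1})$. On the axis it is
$f$ times a constant tensor, and we finish as in the first case.

{\em $\lambda=(k^n)$ with $k\geq2$.} Here $\cB^0\cong S^kTM(-k)$. Take
the Riemannian product of the unit sphere $(S^2,g_S)$ with
$\R^{n-2}$, so that $P=g_S/(n-1)$. If $z$ is a Euclidean coordinate,
the symmetric product $\zeta=g_S^{-1}\partial_z^{k-2}$ is parallel,
and so is a solution. Let $\gamma(\vartheta)$ be a geodesic with
velocity $v+\partial_z$, where $v$ is tangent to $S^2$ and
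$|v|^2=n-1$. The covector $\psi=P(\gamma',\cdot)$ is parallel along
$\gamma$, and $\psi(\gamma')=1$. By \eqref{conn} the cotractors
$$
f^0=(-\psi\sin\vartheta\mid\cos\vartheta),\quad
f^1=(\psi\cos\vartheta\mid\sin\vartheta),\quad
f^2=(dz-\psi\mid0)
$$
are parallel along $\gamma$. Complete them to a unit volume coframe by
parallel cotractors annihilating $\cS$. This is the restriction to
$\gamma$ of a normal coframe centred at $\gamma(0)$. On $\gamma$ we
have $x^1=\tan\vartheta$, and the other $x^i$ vanish. The coframe dual
to $Zf_1,\dots,Zf_n$ is $f^i-x^if^0$, and
$f^1-x^1f^0=(\psi/\cos\vartheta\mid0)$. So one component of
$\ul\zeta$ along $\gamma$ is, up to a constant factor,
$$
\zeta(f^2,\dots,f^2,f^1-x^1f^0)=-\frac2k\,|\psi|^2\sqrt{1+(x^1)^2},
$$
which is not a polynomial.
\end{pf}

\subsection{Non-algebraic zero loci}
Suppose that $\lambda$ is neither a row nor a column. Let $i$ be the
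length of a shortest column. Among the remaining columns of length at
least two, let $j$ be the smallest length.

\begin{theorem}\label{wild}
Assume that $n\geq j+\max(i-1,1)$, and let $E\subset\R$ be any closed
set. Then there is a smooth projective structure on $\R^n$, and a
solution $\tau$ of the first BGG equation with diagram $\lambda$, such
that
$$
\cZ(\tau)=E\times\{0\}\times\R^{n+1-i-j}\subset
\R\times\R^{i+j-2}\times\R^{n+1-i-j}.
$$
\end{theorem}
\begin{pf}
Choose a smooth function $f$ with zero set $E$ and $|f'|<1$. Put
$$
g=t+f,\qquad\beta=(g')^{-1/2},\qquad\rho=\beta''/\beta .
$$
Since $g''\beta+2g'\beta'=0$, we also have $(g\beta)''=\rho g\beta$.
Let $B$ consist of the first $j-1$ indices and $C$ of the next $i-1$.
In \eqref{family} take $\rho_l=\rho$ on $B$ and $\rho_l=0$ elsewhere,
with one exception: if $i=1$, take $\rho_m=(1-j)\rho$. In that case
$m\notin B$ by the bound on $n$, and the connection is Ricci-flat.

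By Proposition \ref{ode} the following combination of Cartan products
of the forms \eqref{KY} is a solution, for the diagram with two
columns of lengths $j$ and $i$:
$$
\tau_0=k_{B,g\beta}\,k_{C,1}-k_{B,\beta}\,k_{C,t}
=f\,k_{B,\beta}\,\varepsilon_C-\beta^{-1}\eta_B\,\varepsilon_C
+k_{B,\beta}\,\eta_C .
$$
It vanishes wherever $f=0$ and $y_l=0$ for all $l\in B\cup C$.

Conversely, suppose that $\tau_0$ vanishes at a point, and sort its
terms by their degree in $dt$. The part of degree zero is
$f\beta\,\varepsilon_B\varepsilon_C$, so $f=0$. The part of degree one
is then
$$
\beta\,\varepsilon_B\,\eta_C-\beta^{-1}\eta_B\,\varepsilon_C
=\sum_{l\in B\cup C}y_lF_l .
$$
Each $F_l$ is a product of non-zero forms, and so is non-zero. It has
degree zero in $dy_l$, and degree one in $dy_{l'}$ for every other
$l'\in B\cup C$. The $F_l$ are therefore linearly independent, and all
these $y_l$ vanish.

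So $\tau_0$ has the required zero locus. Multiply it by one form
$\omega_c$ for each remaining column of $\lambda$. The factor
$\omega_1$ is needed only when $i=1$, and then it is available.
\end{pf}

If $E$ is a Cantor set then $\cZ(\tau)$ is nowhere locally connected.
So it is not even locally homeomorphic to a real algebraic set.
Together with Theorem \ref{tame} this gives the following.

\begin{corollary}
For a Young diagram $\lambda$, the zero loci of all solutions, in all
dimensions, are locally diffeomorphic to real algebraic sets if and
only if $\lambda$ is a single row or a single column.
\end{corollary}

\noindent{\bf Remarks:} Some bound on $n$ is needed to obtain
non-algebraic zero loci, since for $\lambda=(k^n)$ the zeros of a
non-trivial solution are isolated, by Theorem \ref{size}.

The phenomenon also occurs for metrics. The Levi-Civita connection of
the plane wave
$$
2\,dt\,dz+\sum\rho_l(t)\,y_l^2\,dt^2+\sum dy_l^2
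$$
satisfies \eqref{family}, so the forms \eqref{KY} are Killing--Yano
for it. Taking $m=2$ and $\lambda=(2,2)$, we obtain a smooth Lorentzian
4-manifold with a Killing tensor of rank two whose zero locus is
$E\times\R$.

\end{document}
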